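\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsthm,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\y}{\tilde{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{{}^{t}\!}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Stable separation under disjoint sparsity]{A short proof of stable signal separation under disjoint sparsity, with the optimal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of signals $f,g_1,\dots,g_N$ from noisy values of the sums $f+g_i$ by $\ell^0$ minimization in two dictionaries. We give a short proof of the stability theorem of Alberti and Ammari for this problem. It rests on one observation: a minimizer can discard a coefficient only if the true coefficient lies in a short interval, which is the same for all the measurements.

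One constant in the original statement has to be corrected. An example in $\R^2$ shows that the hypothesis $\beta\ge3\eps$, which relates the gap between the coefficients to the tolerance, is not sufficient. Our proof yields the original error bounds for exactly those values of the gap and of the error levels for which they hold in general, and in particular whenever $\beta\ge4\eps$.
\end{abstract}

\maketitle

\section{Introduction}

In several hybrid imaging modalities, such as photoacoustic tomography, one measures the product of a tissue parameter and of a field that depends on the illumination. With $N$ illuminations, the logarithms of the data have the form
\[
h_i=f+g_i,\qquad i=1,\dots,N.
\]
The common term $f$ is typically rough and the $g_i$ are smooth, so one may hope to tell them apart through their sparsity in two different dictionaries.

For $N=1$ this is the morphological component analysis of Starck, Elad and Donoho \cite{SED}, which was brought to photoacoustics by Rosenthal et al.\ \cite{RRN}. Uniqueness of the sparsest decomposition follows from uncertainty principles \cite{DH,EB}, and stability under noise is studied in \cite{DET,SB}. Families of signals with a common sparse component also occur in distributed compressive sensing \cite{BDWSB}. The result that concerns us is due to Alberti and Ammari \cite[Theorem~1]{AA}. It asserts that $\ell^0$ minimization with tolerance $\eps$ recovers $f$ and the $g_i$ up to an error of order $\eps$, under two conditions. The first asks that the non-zero coefficients attached to any one atom be more than $\beta$ apart. The second is an inequality between cardinalities of supports.

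The aim of this note is to give a simpler proof. The one in \cite{AA}, which is the only one we know, splits each coefficient error into a common part and a remainder. It then expands the objective block by block, by means of a formula for $\norm{a+b}_0$, and estimates separately the supports of the errors and the sets where cancellations occur. We need neither the splitting nor the formula. We ask only where the minimizer can vanish, and the answer is one interval for each atom. Both sides of the cardinality condition are read off from these intervals. The choice of the test vector and the roles of the two conditions are taken from \cite{AA}, and comparing a minimizer with the true coefficients is a standard device \cite{DET}.

The theorem cannot be proved exactly as it is printed, because its hypothesis $\beta\ge3\eps$ is too weak: Example~\ref{exa:counter} satisfies all the assumptions and violates the conclusion. Here $\eps=\rho_f+\rho_g+\eta$ is the sum of two approximation errors and of the noise level, and the correct hypothesis is
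\[
\beta\ge4\eps-2\rho_f.
\]
We prove the theorem under this hypothesis, with all the other assumptions and both error bounds unchanged. We also prove that it fails for every smaller $\beta$. Thus, no choice of $\beta,\rho_f,\rho_g,\eta$ for which the printed statement is true is left out. We are not aware of an earlier correction.

Section~\ref{sec:main} contains the setting, the discussion of the threshold and the proof of the theorem, and Section~\ref{sec:conclusions} some final comments. The counterexample is constructed in Appendix~\ref{sec:appendix}. No result from the literature is used in the proofs.

\section{Disjoint sparsity and stable separation}\label{sec:main}

\subsection{Setting and main assumptions}

The notation is that of \cite{AA}. We write $(\cdot,\cdot)$ for the Euclidean inner product, $\tp A$ for the transpose of $A$, and $\norm{v}_0=\#\supp v$. Fix two dictionaries $A_f\in\R^{n\times m_f}$ and $A_g\in\R^{n\times m_g}$. The columns $a_1,\dots,a_{m_g}$ of $A_g$ are assumed to be orthonormal, and $A_g^\perp$ denotes a matrix whose columns complete them to an orthonormal basis of $\R^n$. (In \cite{AA} the columns of $A_f$ have unit norm, but we shall not need this.)

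Let $N\ge1$ and $\rho_f,\rho_g,\eta>0$. The data $h_i\in\R^n$ are given by
\begin{equation}\label{eq:data}
h_i=\tilde f+\tilde g_i+n_i,\qquad\norm{n_i}_2\le\eta,\qquad i=1,\dots,N,
\end{equation}
and the true signals are approximated with coefficients $\y_f\in\R^{m_f}$ and $\y_g^i\in\R^{m_g}$:
\begin{equation}\label{eq:approx}
\norm{A_f\y_f-\tilde f}_2\le\rho_f,\qquad\norm{A_g\y_g^i-\tilde g_i}_2\le\rho_g,\qquad i=1,\dots,N.
\end{equation}
Throughout, we set
\[
\eps=\rho_f+\rho_g+\eta,\qquad\delta=\eps+\rho_g+\eta=2\eps-\rho_f.
\]
The reconstruction is a vector $y=(y_f,y_g^1,\dots,y_g^N)\in\R^{m_f+Nm_g}$ that solves
\begin{equation}\label{eq:min}
\min\norm{y}_0\quad\text{subject to}\quad\norm{A_fy_f+A_gy_g^i-h_i}_2\le\eps,\quad i=1,\dots,N.
\end{equation}
By \eqref{eq:data} and \eqref{eq:approx}, the vector $\y=(\y_f,\y_g^1,\dots,\y_g^N)$ satisfies these constraints. Hence minimizers exist, and each of them has $\norm{y}_0\le\norm{\y}_0$.

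The assumptions on $\y$ are those of \cite[Definition~1]{AA}.

\begin{defn}\label{def:complete}
For $q\in\R^{m_f}$ put $S_q=\{\alpha:\abs{(A_fq,a_\alpha)}\ge1\}$ and
\[
L(q)=\#(\supp q\setminus\supp\y_f)+\sum_{i=1}^N\#(S_q\setminus\supp\y_g^i),\qquad
R=\norm{\y_f}_0+\#\bigcup_{i=1}^N\supp\y_g^i.
\]
Given $\beta,D>0$, the family $\{\y_g^1,\dots,\y_g^N\}$ is called \emph{$(\beta,D)$-complete} if
\begin{description}
\item[CS1] $\abs{\y_g^i(\alpha)-\y_g^j(\alpha)}>\beta$ whenever $i\ne j$ and both entries are non-zero;
\item[CS2] $L(q)>R$ whenever $\norm{A_fq}_2>D$ and $\norm{\tp A_g^\perp A_fq}_2\le2/3$.
\end{description}
\end{defn}

\subsection{The threshold for the gap}

In the proof of \cite[Theorem~1]{AA}, CS1 is invoked to show that the sets $\{\alpha:y_g^i(\alpha)=0\ne\y_g^i(\alpha)\}$, $i=1,\dots,N$, are pairwise disjoint. The estimate available at that point places the two coefficients concerned within $2\eps$ of the same number, so it bounds their difference by $4\eps$ rather than $3\eps$. That argument is therefore valid for $\beta\ge4\eps$. The next result, proved in Appendix~\ref{sec:appendix}, shows that no argument can reach below $2\delta=4\eps-2\rho_f$.

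\begin{prop}\label{prop:sharp}
Let $\beta,\rho_f,\rho_g,\eta>0$ satisfy $\beta<2\delta$, and let $t\ge3\delta$. There exist orthonormal bases $A_f$ and $A_g$ of $\R^2$, a vector $\y_f$, a $(\beta,2)$-complete family $\{\y_g^1,\dots,\y_g^4\}$ and signals satisfying \eqref{eq:data} and \eqref{eq:approx}, such that every minimizer of \eqref{eq:min} satisfies
\[
\norm{A_fy_f-\tilde f}_2\ge t-2\eps.
\]
\end{prop}

Since $t$ can be arbitrarily large, no bound in terms of $D$ and $\eps$ holds below the threshold.

\begin{example}\label{exa:counter}
Take $\rho_f=\rho_g=\eta=1$, $\beta=9$ and $D=2$. Then $\eps=3$, so the hypothesis $\eps\le\beta/3$ of \cite[Theorem~1]{AA} holds, and the error on $\tilde f$ is claimed to be at most $(3D+1)\eps=21$. However, $\beta<10=2\delta$, and Proposition~\ref{prop:sharp} with $t=30$ gives data for which every minimizer has error at least $24$.
\end{example}

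\subsection{Main result}

At and above the threshold, the bounds stated by Alberti and Ammari hold.

\begin{thm}\label{thm:main}
Suppose that \eqref{eq:data} and \eqref{eq:approx} hold and that $\{\y_g^1,\dots,\y_g^N\}$ is $(\beta,D)$-complete with $\beta\ge2\delta$. Then every minimizer $y$ of \eqref{eq:min} satisfies
\[
\norm{A_fy_f-\tilde f}_2\le(3D+1)\eps,\qquad\norm{A_gy_g^i-\tilde g_i}_2\le(3D+2)\eps,\qquad i=1,\dots,N.
\]
\end{thm}

\begin{proof}
Set $w=A_fy_f-\tilde f$ and $q=(y_f-\y_f)/(3\eps)$, so that $\norm{3\eps A_fq-w}_2\le\rho_f$. For every $i$, \eqref{eq:data}--\eqref{eq:min} give
\begin{equation}\label{eq:res}
\norm{w+A_gy_g^i-\tilde g_i}_2\le\eps+\eta,\qquad\text{whence}\qquad\norm{w+A_g(y_g^i-\y_g^i)}_2\le\delta.
\end{equation}
Taking the component along $a_\alpha$ in the second inequality, we find that
\begin{equation}\label{eq:interval}
y_g^i(\alpha)=0\quad\Longrightarrow\quad\y_g^i(\alpha)\in I_\alpha:=\bigl[(w,a_\alpha)-\delta,\,(w,a_\alpha)+\delta\bigr].
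\end{equation}

The interval $I_\alpha$ has length at most $\beta$, so by CS1 it contains a non-zero $\y_g^i(\alpha)$ for at most one $i$. Thus, in passing from $\y$ to $y$, the support loses at most one position for each $\alpha\in\bigcup_i\supp\y_g^i$, and at most $\norm{\y_f}_0$ positions in the first block. It loses at most $R$ positions in all.

If $\alpha\in S_q$, then $\abs{(w,a_\alpha)}\ge3\eps-\rho_f>\delta$, so $0\notin I_\alpha$. Thus the support gains all of $S_q\setminus\supp\y_g^i$ in the block of $y_g^i$, and it clearly gains $\supp q\setminus\supp\y_f$ in the first block. It gains at least $L(q)$ positions in all.

Since $\norm{y}_0\le\norm{\y}_0$, it follows that $L(q)\le R$. Moreover, applying $\tp A_g^\perp$ in the second inequality of \eqref{eq:res} gives $3\eps\norm{\tp A_g^\perp A_fq}_2\le\delta+\rho_f=2\eps$. Hence CS2 forces $\norm{A_fq}_2\le D$, and so $\norm{w}_2\le3D\eps+\rho_f\le(3D+1)\eps$. Finally, the first inequality of \eqref{eq:res} yields $\norm{A_gy_g^i-\tilde g_i}_2\le3D\eps+\rho_f+\eps+\eta\le(3D+2)\eps$.
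\end{proof}

\begin{rem}\label{rem:printed}
Under the printed hypothesis $\beta\ge3\eps$, both bounds remain true in each of the following cases.
\begin{enumerate}
\item We have $\rho_g+\eta\le\rho_f$. Indeed, this is equivalent to $2\delta\le3\eps$.
\item The supports of the $\y_g^i$ are pairwise disjoint, for instance $N=1$. Then CS1 holds for every $\beta$, in particular for $2\delta$.
\item CS2 holds with the term $\#\bigcup_i\supp\y_g^i$ in $R$ doubled. Indeed, $I_\alpha$ has length less than $2\beta$, so by CS1 it contains a non-zero $\y_g^i(\alpha)$ for at most two values of $i$. The rest of the proof is unchanged.
\end{enumerate}
\end{rem}

\section{Conclusions}\label{sec:conclusions}

The stability of the disjoint sparsity method comes down to the implication \eqref{eq:interval}. The interval $I_\alpha$ is too short to contain two non-zero coefficients, and it misses the origin when the error along $a_\alpha$ is large. Its length $2\delta$ is also the exact threshold for the gap $\beta$, by Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}. The correction leaves the reconstruction method of \cite{AA} as it is: for a statement in terms of $\eps$ alone, it suffices to replace $\eps\le\beta/3$ by $\eps\le\beta/4$. No larger fraction of $\beta$ will do, because $\rho_f/\eps$ can be arbitrarily small.

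\appendix

\section{Optimality of the threshold}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $\tilde f=0$, $\y_f=0$, $A_g=I$ and
\[
A_f=\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad
M(s)=\begin{bmatrix}t+s&t-s&2t&0\\2t&0&t+s&t-s\end{bmatrix}\quad(s\in\R).
\]
Let $\y_g^i$, $\tilde g_i$ and $h_i$ be the $i$-th columns of $M(\delta)$, $M(\eps+\eta)$ and $M(\eps)$, respectively, and set $n_i=h_i-\tilde g_i$. Corresponding columns of $M(s)$ and $M(s')$ are at distance $\abs{s-s'}$, so \eqref{eq:data} and \eqref{eq:approx} hold.

We first check completeness. The non-zero entries in each row of $M(\delta)$ are $t-\delta$, $t+\delta$ and $2t$. Since $t\ge3\delta$, they are at least $2\delta>\beta$ apart, which gives CS1. Each row has exactly one zero, so $L(q)=\norm{q}_0+\#S_q$ and $R=2$. Suppose that $\norm{A_fq}_2>2$. Then $q\ne0$, and some entry of $A_fq$ has modulus greater than $1$, so $\#S_q\ge1$. If $\norm{q}_0=1$, the two entries of $A_fq$ have the same modulus, so $\#S_q=2$. Thus $L(q)\ge3$ whether $\norm{q}_0$ is $1$ or $2$, which gives CS2.

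Next, consider the vector $y$ given by
\[
y_f=\begin{bmatrix}\sqrt2\,t\\0\end{bmatrix},\qquad
\begin{bmatrix}y_g^1&y_g^2&y_g^3&y_g^4\end{bmatrix}=\begin{bmatrix}0&0&t&-t\\t&-t&0&0\end{bmatrix}.
\]
Then $A_fy_f+y_g^i$ is the $i$-th column of $M(0)$, which is at distance $\eps$ from $h_i$. So $y$ satisfies the constraints, and the minimum in \eqref{eq:min} is at most $\norm{y}_0=5$.

Finally, let $y$ be any vector that satisfies the constraints and has $\norm{A_fy_f}_2<t-2\eps$. Six entries $h_i(\alpha)$ of $M(\eps)$ are at least $t-\eps$. For each of them,
\[
y_g^i(\alpha)\ge h_i(\alpha)-\norm{A_fy_f}_2-\eps>0.
\]
Hence $\norm{y}_0\ge6$, and $y$ is not a minimizer. As $\tilde f=0$, the claim follows.
\end{proof}

\end{document}
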